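\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Homothetic Reduction of 5-dimensional Brans-Dicke Theory and Cosmic Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when 5-dimensional Brans-Dicke theory, with constant coupling $\omega$ and no potential, reduces along a scaling symmetry to an accelerating flat universe. In the usual Killing reduction, an expanding ghost-free universe of dust and radiation can never pass from deceleration to acceleration. The transitions reported earlier come from violating the Friedmann constraint. If the Killing vector is replaced by a homothetic one, the theory with matter becomes exactly a 4-dimensional Brans-Dicke theory with a positive power-law potential. We obtain a necessary and sufficient condition for lasting acceleration, valid for all data expanding in the Einstein frame. When the homothety preserves the scalar field, an open set of solutions follows the $\Lambda$CDM history with explicit errors of order $1/\omega$. For $\omega\geq4\times10^4$ these solutions also meet the Cassini bound and the lunar laser ranging bound on $\dot G/G$.
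\end{abstract}
{PACS number(s): 04.50.+h, 98.80.Es}

\section{Introduction}

Supernova distances show that the cosmic expansion is speeding up \cite{SN}, and one would like to derive this from gravity itself. In Brans-Dicke theory \cite{BD}, acceleration is usually obtained by postulating a potential \cite{Santos,Sen}. Qiang, Ma, Han and Yu \cite{QMHY} proposed to use instead the potential-free theory in five dimensions, reduced along a Killing vector. They presented a numerical solution with $\omega=-1.2$ which passes from deceleration to acceleration. A later supernova fit gave $\omega\simeq-1.9$ \cite{QGMC}, near the value $-2$ that solar system tests require of this model \cite{Klimek}. For $\omega<-4/3$, however, the scalar field is a ghost. Other authors have induced the 4-dimensional matter from a 5-dimensional vacuum \cite{Aguilar,Ponce}. In particular, Ponce de Leon \cite{Ponce} allowed dependence on the fifth coordinate and found power-law solutions representing a radiation era and an accelerating era for $-3/2<\omega<-1$. Reyes and Perez Bergliaffa \cite{Reyes} did not recover the $\Lambda$CDM history from a vacuum Killing reduction, even with a potential.

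Independently, it is known from supergravity that a reduction twisted by a scaling symmetry generates a positive vacuum energy and can give de Sitter or accelerating solutions \cite{HLW,LLP,CL,half}. The two-parameter twist of vacuum dilaton gravity is worked out in Appendix B of \cite{Berg}. We borrow this idea. Using it for our universe requires knowing what matter the twist admits, which metric that matter feels, and whether acceleration can then coexist with local tests of gravity.

In this paper we answer these questions, with four results. (I) The reduction with matter along a hypersurface-orthogonal homothetic vector is equivalent to a 4-dimensional Brans-Dicke theory whose coupling and potential are derived. (II) The ghost-free Killing reduction admits no onset of acceleration, and the solutions of \cite{QMHY,QGMC} contain a hidden cosmological term. (III) The homothetic reduction gives lasting acceleration exactly in an explicit range of parameters. (IV) One member of the family reproduces the radiation, matter and accelerating eras with proven error bounds. To our knowledge, no earlier reduction of the potential-free theory has been shown to give this history while being ghost-free and consistent with solar system bounds. All derivations are analytic.

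\section{Homothetic reduction of 5-dimensional Brans-Dicke theory}

We take the action of \cite{QMHY}, with $c=1$ and $\phi>0$:
\begin{equation}
S_5=\int d^5x\sqrt{-g}\Big[\phi R-\frac{\omega}{\phi}(\nabla\phi)^2+16\pi L_m\Big].
\end{equation}
Put $s=\omega+4/3\neq0$ and $\hat g_{ab}=\phi^{2/3}g_{ab}$. The field equations are equivalent to
\begin{equation}
\begin{split}
\hat R_{ab}&=s\,\partial_a\ln\phi\,\partial_b\ln\phi
+\frac{8\pi}{\phi}\Big(T_{ab}-\frac13\hat g_{ab}\hat g^{cd}T_{cd}\Big),\\
\hat\nabla^2\ln\phi&=\frac{8\pi}{3s\phi}\,\hat g^{ab}T_{ab}.
\end{split}\label{five}
\end{equation}
The theory is ghost-free for $s>0$. Equations (\ref{five}) are unchanged by a constant rescaling of $g_{ab}$, and by a common constant rescaling of $\phi$ and $T_{ab}$. We may therefore reduce along a spacelike vector $\xi^a$ with
\begin{equation}
\mathcal L_\xi g_{ab}=2k\,g_{ab},\qquad \mathcal L_\xi\phi=m\phi,\qquad \mathcal L_\xi T_{ab}=mT_{ab},
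\end{equation}
where $k$ and $m$ are constants. The Killing reduction is the case $k=m=0$. As in \cite{QMHY}, we assume that $\xi^a$ is hypersurface-orthogonal and that there is no flux of energy or momentum along it. In adapted coordinates, with $\xi=\partial_y$,
\begin{equation}
ds^2=e^{2ky}\big(f_{\mu\nu}dx^\mu dx^\nu+e^{2v}dy^2\big),\qquad \phi=e^{my+u},\qquad T_{\mu y}=0. \label{ansatz}
\end{equation}
Here $f_{\mu\nu}$, $u$ and $v$ are arbitrary fields on a connected 4-manifold.

Define
\begin{equation}
K=k+\frac m3,\quad Q=6K^2+sm^2,\quad w=v+\frac u3,\quad \bar h_{\mu\nu}=e^{u+v}f_{\mu\nu}.
\end{equation}
Then $\hat g=e^{2Ky}(e^{-w}\bar h+e^{2w}dy^2)$. Let $\bar D$ be the derivative operator of $\bar h$. The Kaluza-Klein formulas, followed by the conformal transformation $e^{2Ky}$, give
\begin{gather*}
\hat R_{\mu\nu}=\bar R_{\mu\nu}-\tfrac32\partial_\mu w\,\partial_\nu w
+\bar h_{\mu\nu}\big(\tfrac12\bar D^2w-3K^2e^{-3w}\big),\\
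\hat R_{\mu y}=3K\partial_\mu w,\qquad \hat R_{yy}=-e^{3w}\bar D^2w,\\
\hat\nabla^2\ln\phi=e^{w-2Ky}\big(\bar D^2u+3Kme^{-3w}\big).
\end{gather*}
The quantities $\tau_{\mu\nu}=8\pi T_{\mu\nu}/\phi$, $\tau=\bar h^{\mu\nu}\tau_{\mu\nu}$ and $\tau_5=8\pi e^{-3w}T_{yy}/\phi$ do not depend on $y$. The full system (\ref{five}) becomes
\begin{align}
\bar R_{\mu\nu}&=\tfrac32\partial_\mu w\,\partial_\nu w+s\,\partial_\mu u\,\partial_\nu u
+\tau_{\mu\nu}+\tfrac12\bar h_{\mu\nu}\big(Qe^{-3w}-\tau\big),\label{ein}\\
\bar D^2w&=-sm^2e^{-3w}+\frac{\tau-2\tau_5}{3},\label{weq}\\
\bar D^2u&=-3Kme^{-3w}+\frac{\tau+\tau_5}{3s},\label{ueq}\\
3K\,\partial_\mu w&=sm\,\partial_\mu u,\label{mixed}
\end{align}
where (\ref{weq}) has been used in (\ref{ein}).

Let $s>0$ and $(k,m)\neq(0,0)$, so that $Q>0$. Take the divergence of (\ref{mixed}) and insert (\ref{weq}) and (\ref{ueq}). The exponential terms cancel and leave $(2k+m)\tau_5=k\tau$. If $2k+m=0$, then $\tau=0$ and there can be no dust, so we discard this case. Otherwise we can normalize $\xi^a$ so that
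\begin{equation}
2k+m=1,\qquad T^y{}_y=k\,T^\mu{}_\mu. \label{tension}
\end{equation}
Thus the stress along the fifth dimension is fixed by the field equations. Now $K=(3-m)/6$, and (\ref{weq}), (\ref{ueq}) read
\begin{equation}
\bar D^2w=smE,\qquad \bar D^2u=3KE,\qquad E\equiv\frac{\tau}{3s}-me^{-3w}. \label{E}
\end{equation}
Introduce the 4-dimensional fields
\begin{equation}
\Phi=e^{\Psi}=e^{u+mv},\qquad h_{\mu\nu}=e^{2kv}f_{\mu\nu}=\Phi^{-1}\bar h_{\mu\nu},\qquad
T^{(4)}_{\mu\nu}=\frac{\Phi}{\phi}T_{\mu\nu},\label{fields}
\end{equation}
and the constant $Z=3s/Q$, that is,
\begin{equation}
\frac1Z=\frac{\frac32-m+(\omega+\frac32)m^2}{3\omega+4}.\label{Z}
\end{equation}
Since $\Psi=2Ku+mw$, Eq.~(\ref{mixed}) is equivalent to $du=3K\,d\Psi/Q$ and $dw=sm\,d\Psi/Q$. The second relation integrates to
\begin{equation}
\tfrac12Qe^{-3w}=\Lambda\Phi^{-Zm},\label{Lambda}
\end{equation}
with a constant $\Lambda$ which is necessarily positive. Equations (\ref{ein}) and (\ref{E}) turn into
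\begin{equation}
\begin{split}
\bar R_{\mu\nu}&=\tfrac Z2\partial_\mu\Psi\,\partial_\nu\Psi+\Lambda\Phi^{-Zm}\bar h_{\mu\nu}
+\tau_{\mu\nu}-\tfrac12\tau\bar h_{\mu\nu},\\
\bar D^2\Psi&=\tau/Z-2m\Lambda\Phi^{-Zm}.
\end{split}\label{four}
\end{equation}
These are the Einstein-frame equations of the action
\begin{gather}
S_4=\int d^4x\sqrt{-h}\Big[\Phi R^{(4)}-\frac{\omega_4}{\Phi}(\partial\Phi)^2-V+16\pi L^{(4)}_m\Big],\label{S4}\\
2\omega_4+3=Z,\qquad V=2\Lambda\Phi^{2-Zm}.\nonumber
\end{gather}
The Bianchi identity gives $\bar D^\mu\tau_{\mu\nu}=-\frac12\tau\,\partial_\nu\Psi$, which says that $T^{(4)}_{\mu\nu}$ is conserved with respect to $h_{\mu\nu}$. Hence $h_{\mu\nu}$ is the metric in which matter falls freely, and Newton's constant $G$ is proportional to $\Phi^{-1}$.

For $m\neq3$ the steps can be reversed. Given a solution of (\ref{four}), define $w$ by (\ref{Lambda}), put $u=(\Psi-mw)/2K$, and define $T_{yy}$ by (\ref{tension}). Then (\ref{mixed}), (\ref{E}) and (\ref{ein}) hold. We have shown the following.

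\medskip\noindent
(I) \emph{Let $\omega>-4/3$, $2k+m=1$ and $m\neq3$. The solutions of the 5-dimensional theory of the form (\ref{ansatz}) correspond one to one to the solutions of the 4-dimensional theories (\ref{S4}) with $\Lambda>0$. No symmetry or equation of state is assumed in four dimensions.}
\medskip

Solving (\ref{Z}) for $s$ gives $s=Z(3-m)^2/[6(3-Zm^2)]$. So every theory (\ref{S4}) with $Z>0$, $Zm^2<3$ and $m\neq3$ has a ghost-free, potential-free origin in five dimensions.

By (\ref{tension}), radiation has no stress along $\xi^a$, while dust has a tension equal to $k$ times its energy density. For $|k|\leq1$ both obey the dominant and strong energy conditions in five dimensions. The simplest choice keeps the assumption $\mathcal L_\xi\phi=0$ of \cite{QMHY}:
\begin{equation}
m=0,\qquad k=\tfrac12,\qquad \omega_4=\omega-\tfrac16,\qquad V=2\Lambda\Phi^2.\label{mzero}
\end{equation}
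The tension is then that of a black string. Ordinary Kaluza-Klein models must postulate this value to pass solar system tests \cite{EZ}, whereas here it follows from the symmetry.

Minimally coupled Nambu-Goto membranes tangent to $\xi^a$ are an example of such matter. Their stress tensor is proportional to the projector on the world-volume, so $T^y{}_y=\frac12T^\mu{}_\mu$. Their volume element is $e^{3y/2}dy$ times the area element of $h_{\mu\nu}$ on the projected world-sheet. They therefore appear as strings in the metric $h_{\mu\nu}$ (compare \cite{Duff}), and a gas of small, slow loops acts as dust.

In the Killing case $k=m=0$, Eq.~(\ref{mixed}) is empty and $Q=0$. Both scalars survive and there is no potential. Suppose $T^y{}_y=\sigma T^\mu{}_\mu$ with any constant $\sigma$. Define $\Phi$, $h_{\mu\nu}$, $T^{(4)}_{\mu\nu}$ and $1/Z$ by (\ref{fields}) and (\ref{Z}), with $(k,m)$ replaced by $(\sigma,1-2\sigma)$. Then (\ref{ein})--(\ref{ueq}) give $\bar D^2\Psi=\tau/Z$ and the same conservation law, for either sign of $s$. The dust of \cite{QMHY,QGMC} has $\sigma=0$ and $1/Z=(\omega+2)/(3\omega+4)$.

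\section{Cosmology of the reduced theories}

Let $h_{\mu\nu}$ be the spatially flat metric $-dt^2+a^2(t)d\mathbf{x}^2$, and let the scalars depend only on $t$. The matter consists of separately conserved dust and radiation, with $8\pi\rho_M=M/a^3$ and $8\pi\rho_R=B/a^4$. We write
\[
H=\frac{\dot a}{a},\qquad q=-\frac{a\ddot a}{\dot a^2},\qquad W=a^3\Phi,\qquad
\zeta=\frac{\dot\Psi}{H}=-\frac{\dot G}{GH}.
\]
The spatial part of (\ref{ein}) reads $\frac{d}{dt}[W(H+\frac12\dot\Psi)]=\frac12M+\frac{B}{3a}+\frac12a^3V$. Together with the equation for $\Psi$ it gives
\begin{align}
\frac{d}{dt}(W\dot\Psi)&=J\equiv\frac MZ+m\,a^3V,\label{J}\\
\frac{d}{dt}(WH)&=S\equiv\frac12\Big(1-\frac1Z\Big)M+\frac{B}{3a}+k\,a^3V.\label{S}
\end{align}
These hold in both reductions, with $V=0$ in the Killing case. In terms of $\Omega_M=M/(3WH^2)$, $\Omega_R=B/(3aWH^2)$ and $\Omega_\Lambda=V/(6\Phi H^2)$, Eq.~(\ref{S}) is
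\begin{equation}
q=2+\zeta-\tfrac32(1-Z^{-1})\Omega_M-\Omega_R-6k\Omega_\Lambda.\label{sum}
\end{equation}
Moreover $W^2\ddot a/a=WS-WH\dot W+(WH)^2$ and $\ddot W=3S+J$. Differentiation yields
\begin{equation}
\frac{d}{dt}\Big(W^2\frac{\ddot a}{a}\Big)=W\dot S-WH(S+J).\label{mono}
\end{equation}

Consider the Killing reduction first. The right side of (\ref{mono}) then equals
\[
-WH\Big[\frac12\Big(1+\frac1Z\Big)M+\frac{2B}{3a}\Big].
\]
We have $Z>0$ whenever $\omega>-4/3$. For $\sigma=0$ we have $\frac12(1+Z^{-1})=(2\omega+3)/(3\omega+4)$, which is also nonnegative for $\omega\leq-3/2$. This proves an obstruction which needs no bound on $\dot G$.

\medskip\noindent
(II) \emph{In the Killing reduction, let either $\omega>-4/3$ with any $\sigma$, or $\omega\leq-3/2$ with $\sigma=0$. Then $a^5\ddot a/G^2$ is nonincreasing while the universe expands. In particular, an expanding universe cannot pass from deceleration to acceleration.}
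\medskip

This covers the values $\omega=-1.2$ and $-1.9$ of \cite{QMHY,QGMC}, so their solutions need an explanation. Set $\sigma=B=0$ and $\kappa=(\omega+1)/(3\omega+4)$. The Friedmann constraint is $C=0$, where
\[
C=P-\frac MW,\qquad P=3H^2+3H(\dot u+\dot v)+\dot u\dot v-\frac\omega2\dot u^2 .
\]
The three evolution equations integrated in those papers, in which $\lambda=e^{2v}$, are equivalent to
\[
\frac{d}{dt}(W\dot u)=\frac{M}{3\omega+4},\qquad \frac{d}{dt}(W\dot v)=\kappa M,\qquad
\frac{d}{dt}(WH)=\kappa M+WC .
\]
With $\theta=\dot W/W=3H+\dot\Psi$, they imply $\dot P=-2\theta P+(6H+3\dot\Psi)C+\theta M/W$. Hence $\dot C=\dot\Psi C$ and $C\propto\Phi$. A violation of the constraint therefore acts as a potential proportional to $\Phi^2$.

The initial data used there are $\dot u=-\dot v=3H/n$, with a parameter $n$. They give
\[
\frac{C}{3H^2}=1-\Omega_M-\frac{3(\omega+2)}{2n^2}.
\]
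For the example of \cite{QMHY}, with $\omega=-1.2$, $n=3$ and $\Omega_M\simeq0.04$, this is about $0.83$ instead of zero. For $\omega=-2$ we have $J=0$, so $\Phi$ and $C$ stay constant and $3H^2=M/W+C$. This is exactly the $\Lambda$CDM equation, which explains why the fit in \cite{QGMC} favours $\omega\simeq-2$. Genuine solutions obey (\ref{sum}). For $\omega=-1.2$, $-1.9$ or $-2$, with $\zeta=0$ and $\Omega_M\leq0.4$, it gives $q>1.3$.

We now turn to the homothetic reduction, with $\omega>-4/3$ and $M,B>0$. We take $-1\leq m<3$, which apart from one endpoint is the range allowed by the dominant energy condition. The Einstein-frame scale factor is $\bar a=a\Phi^{1/2}$. Its Hubble rate $\bar H$, in the proper time $\bar t$ of $\bar h_{\mu\nu}$, obeys
\begin{equation}
3\bar H^2=\frac Z4\Big(\frac{d\Psi}{d\bar t}\Big)^2+\Lambda e^{-Zm\Psi}+\frac{Me^{-\Psi/2}}{\bar a^3}+\frac{B}{\bar a^4}.\label{fried}
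\end{equation}
Thus $\bar H$ never vanishes. We choose $\bar H>0$, which holds if $H>0$ and $\dot G/G<2H$ at one instant.

Let a prime denote the derivative with respect to $N=\ln\bar a$. Put $x=\sqrt{Z/12}\,\Psi'$, and let $X_\Lambda,X_M,X_R$ be the last three terms of (\ref{fried}) divided by $3\bar H^2$. For $i=\Lambda,M,R$ define
\[
\delta_i=\Big(1,\frac12,\frac13\Big),\qquad
c_i=\Big(m\sqrt{\frac Z3},\frac{1}{\sqrt{12Z}},0\Big),\qquad \ell_i(x)=\delta_i-c_ix,
\]
and let $A=\sum\delta_iX_i$. Note that $c_\Lambda c_M=m/6$. Equations (\ref{four}) become
\begin{equation}
x'=-3Ax+3\sum c_iX_i,\qquad X_i'=6\big(\ell_i(x)-A\big)X_i,\qquad x^2+\sum X_i=1.\label{dyn}
\end{equation}
The orbits are bounded, so each solution extends to $N\to\infty$. The physical expansion is recovered from
\begin{equation}
(\ln a)'=1-6c_Mx,\qquad \dot a=\bar a\bar H(1-6c_Mx),\qquad (\ln\bar a\bar H)'=3A-2.\label{phys}
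\end{equation}
The system (\ref{dyn}) is that of coupled quintessence, whose fixed points are known \cite{Amendola}. To control every orbit we use a monotone function of the kind employed in \cite{ALU} for an uncoupled fluid.

The function $\max_i\ell_i(x)/\sqrt{1-x^2}$ diverges as $x\to\pm1$, because $\ell_R=1/3$. Let $x_*$ be a point where it is minimal, and put $\ell_*=\max_i\ell_i(x_*)$. At $x_*$, some convex combination of the derivatives of the maximal branches vanishes. These derivatives are $(\delta_ix_*-c_i)(1-x_*^2)^{-3/2}$. So there are weights $\nu_i\geq0$ with sum 1 such that
\begin{equation}
\nu_i=0\ \text{ unless }\ \ell_i(x_*)=\ell_*,\qquad
\sum\nu_ic_i=\delta x_*,\qquad \delta\equiv\sum\nu_i\delta_i.\label{nu}
\end{equation}
The argument below applies to any $x_*\in(-1,1)$ with such weights. From (\ref{nu}) we get $\sum\nu_i\ell_i(x)=\delta(1-x_*x)$ and $\ell_*=\delta(1-x_*^2)$. For $F=(1-x_*x)^{-2}\prod X_i^{\nu_i}$, Eqs.~(\ref{dyn}) give
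\begin{align}
\tfrac16(1-x_*x)(\ln F)'&=\delta(1-x_*x)^2-\sum\ell_i(x_*)X_i\nonumber\\
&=\delta(x-x_*)^2+\sum\big(\ell_*-\ell_i(x_*)\big)X_i\ \geq\ 0.\label{lyap}
\end{align}
The second line uses $(1-x_*x)^2=(x-x_*)^2+(1-x_*^2)(1-x^2)$.

Since $F$ is positive and bounded above, the right side of (\ref{lyap}) is integrable. Its derivative is bounded, so it tends to zero. Hence $x\to x_*$ and
\[
A-x_*\sum c_iX_i=\sum\ell_i(x_*)X_i\to\ell_*(1-x_*^2).
\]
Since $x$ converges and $x''$ is bounded, we also have $x'\to0$, that is, $\sum c_iX_i-Ax_*\to0$. Combining the two limits gives $A\to\ell_*$.

We call the acceleration \emph{lasting} if $\dot a>0$ for all large $N$ and $\limsup_{N\to\infty}q<0$. If $\ell_*<2/3$, then (\ref{phys}) gives $\dot a\to0$, which excludes lasting acceleration.

Suppose instead that $\ell_*\geq2/3$. Then $\nu_R=0$. Also $\nu_\Lambda>0$, since otherwise $\ell_*\leq\delta=1/2$. If $\nu_M$ were positive, $\ell_M(x_*)\geq2/3$ would give $c_Mx_*\leq-1/6$, and in particular $x_*<0$. Then
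\[
\nu_\Lambda x_*\geq\delta x_*=\nu_\Lambda c_\Lambda+\nu_Mc_M>\nu_\Lambda c_\Lambda ,
\]
so $c_Mx_*>c_Mc_\Lambda=m/6\geq-1/6$, a contradiction. Therefore $\nu_\Lambda=1$, $x_*=c_\Lambda$ and $\ell_*=1-Zm^2/3$, which requires $Zm^2\leq1$. Conversely, if $Zm^2\leq1$, the choice $x_*=c_\Lambda$, $\nu_\Lambda=1$ satisfies (\ref{nu}), because $\ell_\Lambda(c_\Lambda)\geq2/3\geq(3-m)/6=\ell_M(c_\Lambda)$.

It remains to examine the case $Zm^2\leq1$, in which $(\ln a)'\to1-m$. For $m>1$ the universe eventually contracts. For $m=1$, assume lasting acceleration. Then $k=0$ and $S$ is bounded, while $\dot a$ has a positive lower bound. So (\ref{S}) gives $WH=O(1+|t|)=O(a)$. But $WH=\bar a^2\dot a$, whence $e^{2N}=O(a)$, contradicting $(\ln a)'\to0$. For $m<1$, Eq.~(\ref{phys}) and $x'\to0$ determine the limit of $q=-(\ln\dot a)'/(\ln a)'$. Rewriting $Zm^2<1$ by means of (\ref{Z}), we arrive at a sharp criterion.

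\medskip\noindent
(III) \emph{Let $\omega>-4/3$ and $-1\leq m<3$, and consider the flat solutions with dust, radiation and $\bar H>0$. If
\begin{equation}
m<1\qquad\text{and}\qquad 2\sqrt{3\omega+4}\;|m|<3-m,\label{crit}
\end{equation}
then all of them have lasting acceleration, with
\begin{equation}
q\to-\frac{1-Zm^2}{1-m}.
\end{equation}
If (\ref{crit}) fails, none of them has lasting acceleration.}
\medskip

The choice $m=0$ satisfies (\ref{crit}) for every ghost-free $\omega$. In this case we can also control the whole history. Let $\omega\geq8$ and put
\[
\epsilon=\frac{1}{\omega_4+1}=\frac{1}{\omega+5/6}<\frac18 .
\]
Assume that $H>0$ and $0\leq\zeta\leq\epsilon$ at some time $t_i$, which may be arbitrarily early. Since $\frac12(1-Z^{-1})=1/(\epsilon Z)$, Eqs.~(\ref{J}) and (\ref{S}) give
\[
\frac{d}{dt}(W\dot\Psi)=\frac MZ>0,\qquad
\frac{d}{dt}\Big(WH-\frac{W\dot\Psi}{\epsilon}\Big)=\frac{B}{3a}+\Lambda\Phi W>0 .
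\]
Thus $H>0$ and $0\leq\zeta\leq\epsilon$ at all later times. The constraint (\ref{fried}) reads
\begin{equation}
\Omega_M+\Omega_R+\Omega_\Lambda=1+\zeta-\frac{\omega_4}{6}\zeta^2\in[1,1+\epsilon],\label{Om}
\end{equation}
where we used $\omega_4\zeta<1$.

Let $a_0$ and $\Phi_0$ be the values at the present time $t_0\geq t_i$, and define the $\Lambda$CDM expansion rate $H_*(a)$ by
\[
3H_*^2=\frac{1}{\Phi_0}\Big(\frac{M}{a^3}+\frac{B}{a^4}\Big)+\Lambda\Phi_0 .
\]
The bound on $\zeta$ gives $|\ln(\Phi/\Phi_0)|\leq\epsilon|\ln(a/a_0)|$. With (\ref{Om}), it follows that
\begin{equation}
\Big|\ln\frac{H^2}{H_*^2}\Big|\leq\epsilon\Big(1+\Big|\ln\frac{a}{a_0}\Big|\Big).\label{Hbound}
\end{equation}
Next, (\ref{sum}) and (\ref{Om}) give
\begin{equation}
q-\Big(\frac{\Omega_M}{2}+\Omega_R-\Omega_\Lambda\Big)
=-\zeta\Big(1-\frac{\omega_4\zeta}{3}\Big)+\frac{3\Omega_M}{2Z}\in[-\epsilon,\epsilon].\label{qbound}
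\end{equation}
Indeed, the first term on the right lies in $[-\epsilon,0]$. The second lies in $[0,\frac34\epsilon(1+\epsilon)]$, because $Z>2/\epsilon$.

At a zero of $q$, Eq.~(\ref{qbound}) implies $\Omega_M+\Omega_R\leq2(\Omega_\Lambda+\epsilon)$. Then (\ref{Om}) gives $\Omega_\Lambda\geq(1-2\epsilon)/3>2\epsilon$. Since $Z\geq3$, Eq.~(\ref{mono}) shows that at such a point
\begin{align*}
\frac{1}{3W^2H^3}\frac{d}{dt}\Big(W^2\frac{\ddot a}{a}\Big)
&=2(1+\zeta)\Omega_\Lambda-\frac23\Omega_R-\frac{Z+1}{2Z}\Omega_M\\
&\geq\frac23(\Omega_\Lambda-2\epsilon)>0 .
\end{align*}
So $\ddot a$ can cross zero only upwards, and hence at most once.

Finally, (\ref{Om}) gives $3(1+\epsilon)H^2\geq\Lambda\Phi(t_i)$, so $a$ grows at least exponentially. By (\ref{J}), $a^3\dot\Phi$ grows only linearly. Therefore $\Phi$ and $H$ are bounded, the solution exists for all $t\geq t_i$, and $\zeta\to0$. It follows that $\Phi$ tends to a finite limit $\Phi_\infty$, that $3H^2\to\Lambda\Phi_\infty$, and that $q\to-1$.

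\medskip\noindent
(IV) \emph{Let $m=0$ and $\omega\geq8$, and suppose that $H>0$ and $0\leq-\dot G/G\leq H/(\omega+5/6)$ at a time $t_i$. Then these inequalities and the bounds (\ref{Hbound}), (\ref{qbound}) hold for all $t\geq t_i$. The expansion tends to that of de Sitter space, and $G$ tends to a positive constant. If the universe decelerates at $t_i$, it passes to acceleration exactly once.}
\medskip

Any flat $\Lambda$CDM model can occur as $H_*$. To see this, fix $M$, $B$, $\Lambda$ and $a(t_i)<a_0$, and take $\zeta(t_i)=0$. Then $\Phi_0$ depends continuously on $\Phi(t_i)$, and their ratio lies between 1 and $[a_0/a(t_i)]^\epsilon$. So $\Phi_0$ takes every positive value.

We can now compare with observation. On a scale $r$ the potential produces corrections of order $H^2r^2$, which are negligible in the solar system. The post-Newtonian parameters of (\ref{S4}) are then $\beta=1$ and $\gamma=1-1/(\omega_4+2)$ \cite{Will}. For $m=0$, the Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} is met within two standard deviations if
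\[
\omega\geq4\times10^4 .
\]
For these couplings and $H_0=2.3\times10^{-18}\,\mathrm{s}^{-1}$, statement (IV) gives $|\dot G/G|<2\times10^{-15}\,\mathrm{yr}^{-1}$ today. This agrees with the lunar laser ranging value $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,\mathrm{yr}^{-1}$ \cite{LLR}. If $t_i$ is chosen at $a=10^{-10}a_0$, then $G$ and $H^2$ differ from their $\Lambda$CDM values by less than $0.1\%$ from nucleosynthesis to the present. For $\Omega_M\simeq0.3$, Eq.~(\ref{qbound}) gives $q_0\simeq-0.55$.

The model has limits. The sign of $\Lambda$ is derived, but its size is a constant of integration. Matter must carry the tension (\ref{tension}), and we have not built the particles of the standard model from such matter. The fifth dimension can be closed into a circle only up to a constant change of scale, as in \cite{HLW,CL}. Statements (III) and (IV) concern Robertson-Walker solutions, and we do not claim stability against perturbations that spoil hypersurface-orthogonality; the Kaluza-Klein vector is known to acquire a tachyonic mass term in scaling reductions \cite{CL}. Within the hypersurface-orthogonal setting of \cite{QMHY}, replacing the isometry by a homothety lets the potential-free, ghost-free theory produce the observed onset of acceleration while meeting the Cassini and lunar laser ranging bounds.

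\end{document}
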